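\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}

\begin{document}
\title[Scalar-flat K\"ahler surfaces with one Killing field]{Scalar-flat K\"ahler surfaces with one Killing field and a Liouville theorem for the Toda equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torus invariant scalar-flat K\"ahler metrics on strictly unbounded toric $4$-manifolds are classified, because the torus makes the problem linear. We show that invariance under one generic circle with proper moment map leads to the same list, and that on $\bbR^4$ any circle with proper moment map suffices. For semi-free circle actions we show that the metric is determined by finitely many parameters. These results follow from a Liouville theorem for the $SU(\infty)$ Toda equation: every solution on $S^2\times[z_0,\infty)$ is axially symmetric up to a bounded error. No completeness, curvature bound or asymptotic model is assumed.
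\end{abstract}
\maketitle

\section{Introduction}
Following Joyce \cite{j} and Donaldson \cite{d1,d2}, Abreu and Sena-Dias \cite{as} attached scalar-flat K\"ahler toric metrics $g_{P,v}$ to every unbounded moment polygon $P$. The parameter $v$ ranges over the recession cone of $P$. When $P$ is strictly unbounded, meaning that its unbounded edges are not parallel, there are two kinds.
\begin{itemize}
\item For $v=0$ one gets the ALE metric of Calderbank and Singer \cite{cs}.
\item For $v\neq0$ one gets the generalised Taub-NUT metrics. We include under this name the exceptional ones, with $v$ on the boundary of the cone (see \cite{w2}).
\end{itemize}
Sena-Dias \cite{s} and Weber \cite{w1} proved that there are no other torus invariant examples. Their proofs use the two Killing fields to reduce the problem to a linear equation in two variables.

With only one Killing field there is no such reduction. By LeBrun \cite{l}, the metric is then described by the following data, in which $z$ is the moment map and $w$ is a holomorphic coordinate on the K\"ahler quotient $\Sigma$.
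\begin{enumerate}
\item A family of conformal metrics $h=h_z=e^u|dw|^2$ on $\Sigma$ which solves the $SU(\infty)$ Toda equation
\begin{equation}\label{toda}
\p_z^2e^u+\Delta u=0,\qquad \Delta=4\p_w\p_{\bar w}.
\end{equation}
\item A positive solution $W$ of the linearised equation
\begin{equation}\label{mono}
\p_z^2(e^uW)+\Delta W=0.
\end{equation}
\end{enumerate}
Locally these depend on arbitrary functions of two variables. Our aim is to show that globally the second symmetry appears by itself.

\begin{thm}\label{toric}
Let $(X,\omega)$ be a strictly unbounded toric $4$-manifold with polygon $P$, and let $S^1\subset\bbT^2$ be a generic circle with proper moment map. Let $J$ be a compatible complex structure which is invariant under $S^1$. If the resulting metric is scalar-flat, then it is isomorphic, as a K\"ahler metric, to one of the $g_{P,v}$.
\end{thm}
A circle is \emph{generic} if its stabiliser over each edge of $P$ has order at least $2$, and the orders over the two unbounded edges are not both $2$. This excludes only generators lying on finitely many lines.

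\begin{thm}\label{r4}
A scalar-flat K\"ahler metric on $\bbR^4$ which has an isometric Hamiltonian circle action with proper moment map is flat or generalised Taub-NUT.
\end{thm}
Both are special cases of the next result. The terms in it are defined in Section \ref{circle}. Every semi-free action is admissible.

\begin{thm}\label{main}
Let $X$ be an admissible $S^1$-surface.
\begin{enumerate}
\item The Toda solution $h$ is invariant under the rotations of $\Sigma$ about two points $p,q$. In a coordinate $w=e^{s+i\varphi}$ with $w(p)=0$ and $w(q)=\infty$, it is given by
\[
h=r^2(ds^2+d\varphi^2),\qquad ds=\frac{z_r\,dH-z_H\,dr}{r},
\]
\[
z=\alpha+\beta H+\sum_i\gamma_i\sqrt{(H-a_i)^2+r^2}+c\,r^2,\qquad H\in\bbR,\ r>0.
\]
Here $c\ge0$, and the other constants are determined, up to a translation of $H$, by the action and the symplectic form.
\item Given $h$, the positions and weights of the fixed points, and the areas of the K\"ahler quotients, $W$ is unique up to adding a multiple of $\p_s\log r$. If $c=0$ it is unique.
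\item If every fixed point with $z>0$ lies over $p$ or $q$, then $X$ is toric and its metric is one of the $g_{P,v}$.
\end{enumerate}
\end{thm}
The heart of the paper is a statement about the Toda equation alone. We identify a conformal metric with its area form.

\begin{thm}\label{liouville}
Let $h_z$, $z\ge z_0$, be a smooth family of conformal orbifold metrics on the Riemann sphere $\Sigma$ which solves \eqref{toda}. Assume that there are at most two cone points, and that if there are two their orders are not both $2$. Then there is a non-trivial conformal circle action on $\Sigma$, fixing the cone points, such that
\[
\sup_{\gamma\in S^1}\ \sup_{z\ge z_0}\int_\Sigma|h_z-\gamma^*h_z|<\infty .
\]
\end{thm}
The area of $h_z$ grows like $z^2$, and is at most $4\pi z^2+O(z)$. We show that a smooth point where area concentrates must absorb at least $2\pi z^2$, so there are at most two bad points. We then compare $h$ with its reflection in a circle that avoids them. The excess of $h$ over its reflection is convex in $z$, and we show that it is bounded.

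Several of the tools are classical. The reflection argument is a form of the method of moving spheres \cite{lz}. The concentration estimate adapts symmetrisation \cite{b} and plays the role of the Brezis--Merle alternative \cite{bm}. Axially symmetric Toda solutions were linearised by Ward \cite{wa}. Our treatment of them follows the plan of Wright \cite{wr}, carried out for toric metrics in \cite{s,w1}. The classification of ancient Ricci flows on $S^2$ \cite{dhs} is a parabolic analogue of Theorem \ref{main}(1).

Earlier results with less than toric symmetry assume something at infinity. LeBrun and Poon \cite{lp} classified the asymptotically Euclidean scalar-flat K\"ahler surfaces with a conformal Killing field. Weber \cite{w3} gave a rough classification of complete ones with a Killing field whose length is bounded below at infinity. Yao \cite{y} studies uniqueness among ALE metrics without any symmetry. For boundary value problems for \eqref{toda}, see Chang and Liu \cite{cl}.

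\begin{rems}
For a semi-free action the pair $(h,W)$ determines the metric, so Theorem \ref{main} leaves only finitely many parameters. The case $c=0$ is LeBrun's hyperbolic ansatz \cite{l}. With monopoles in general position it gives metrics which are not toric, so the hypothesis in (3) is needed. We do not study existence for $c>0$ beyond the toric examples.

Every other spherical $2$-orbifold of positive Euler characteristic is covered by the smooth sphere, and Theorem \ref{liouville} applies on the cover. It therefore gives an asymptotic symmetry for many actions which are not admissible. We do not classify those.
\end{rems}

\section{Circle actions with proper moment map}\label{circle}
\begin{defn}
An \emph{$S^1$-surface} is a simply connected non-compact scalar-flat K\"ahler surface $(X,g,J,\omega)$ with an effective circle action by holomorphic isometries. We require that the fixed set have finitely many components, and that the moment map $z$ be proper with minimum $0$.
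\end{defn}
Let $K$ be the generator, of period $2\pi$. We recall some standard facts; see \cite{k,l}. The function $z$ is Morse--Bott with even indices, so its levels are connected and it has no local maximum. Near a fixed point there are holomorphic coordinates $(\zeta_1,\zeta_2)$, unitary at the origin, in which the action is linear with coprime weights $a>0$ and $b$. The minimum of $z$ is a point ($b>0$) or a curve ($b=0$). The other fixed points have $b<0$, and we call them \emph{saddles}.

The gradient flow of $z$ is holomorphic. It identifies the quotients of all the positive levels with one compact Riemann surface $\Sigma$, on which $w=\zeta_2^a\zeta_1^{-b}$ is a local coordinate. Since $X$ is simply connected, $\Sigma$ is a sphere. Thus $\{z>0\}/S^1=\Sigma\times(0,\infty)$.

Let $m(x,z)$ be the order of the stabiliser over $(x,z)$. It is piecewise constant in $z$ and jumps only at saddles. It equals $1$, away from saddles, unless $x$ belongs to a finite set $E\subset\Sigma$, which we take to be as small as possible. A saddle which is not over $E$ has weights $(1,-1)$.

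\begin{defn}
The action is \emph{admissible} if $E$ has at most two points, $m(x,z)\ge2$ for each $x\in E$ and all large $z$, and these orders are not $(2,2)$.
\end{defn}
Put $W=|K|^{-2}$ and write the quotient metric at level $z$ as $Wh_z$. Where the action is free, LeBrun's description \cite[Proposition 1]{l} reads
\begin{gather*}
g=W(dz^2+h)+W^{-1}\theta^2,\qquad \omega=dz\wedge\theta+We^u\,dw_1\wedge dw_2,\\
d\theta=W_{w_1}dw_2\wedge dz+W_{w_2}dz\wedge dw_1+(We^u)_z\,dw_1\wedge dw_2,
\end{gather*}
where $w=w_1+iw_2$, and \eqref{toda} and \eqref{mono} hold. At a regular level, $h_z$ is an orbifold metric with cone angles $2\pi/m$. By the Duistermaat--Heckman theorem the \emph{reduced area} $\int_\Sigma Wh_z$ is continuous and piecewise linear in $z$. In particular $\int_\Sigma h_z\to0$ as $z\to0$. The formula for $g$ gives
\begin{equation}\label{lap}
u_z=W\Delta_gz,\qquad\text{and}\qquad\Delta_gz=2(a+b)\ \text{ at a fixed point.}
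\end{equation}
Near a fixed point, $e^u$ is a constant multiple of $|K|^2/|dw|^2$, and $dw/w$ is the contraction of $K$ with $d\zeta_1\wedge d\zeta_2/(i\zeta_1\zeta_2)$. Hence
\begin{equation}\label{local}
e^u|w|^2=\kappa\,|\zeta_1\zeta_2|^2,\qquad \kappa \text{ smooth},\quad \kappa(0)=1 .
\end{equation}
It follows that $u$ is locally bounded below on $\Sigma\times(0,\infty)$, and locally bounded over $\Sigma\setminus E$. At a saddle of weights $(1,-1)$ and level $z_*$ it also follows that
\begin{equation}\label{pole}
W^{-2}=4\big((z-z_*)^2+e^u|w|^2\big)(1+o(1)).
\end{equation}

Finally we recall the toric metrics. On $\bbH=\{(H,r):r>0\}$ let
\[
\cL F=F_{HH}+F_{rr}-F_r/r .
\]
A piecewise linear function $f=\alpha+\beta H+\sum\gamma_i|H-a_i|$ extends to the solution
\[
\hat f=\alpha+\beta H+\sum\gamma_i\sqrt{(H-a_i)^2+r^2}
\]
of $\cL\hat f=0$. A scalar-flat toric metric has isothermal coordinates $(H,r)$, where $r^2$ is the Gram determinant of the two Killing fields, and it is determined by its moment map as a function of them \cite{d1}. Let $\mu_P:\bbR\to\p P$ parametrise $\p P$ by lattice length. Then $g_{P,v}$ is the metric with moment map $\hat\mu_P+r^2v$. It exists for all $v$ in the closed recession cone of $P$, by \cite[Theorem 4.1]{as}.

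\section{Comparison with reflections}
In this section and the next two, $h$ is as in Theorem \ref{liouville}, and we may take $z_0\ge1$. Equation \eqref{toda} is invariant under conformal and anticonformal maps of $\Sigma$, and under the scaling $h_z\mapsto R^{-2}h_{Rz}$. Let $\chi$ be the orbifold Euler characteristic. By Gauss--Bonnet the area $A(z)=\int_\Sigma h_z$ satisfies $A''=4\pi\chi$, so
\begin{equation}\label{area}
A(z)=2\pi\chi z^2+O(z).
\end{equation}
All discs are round. A subsolution is a family with $\p_z^2e^u+\Delta u\ge0$.

\begin{lemma}\label{kato}
Let $D$ be a disc or all of $\Sigma$, let $N$ be a finite set and let $I$ be an open interval. Let $h_1$ be a smooth subsolution and $h_2$ a smooth solution on $(\bar D\setminus N)\times I$. Suppose that $u_1\le u_2$ on $\p D$, and that $u_1$ and $-u_2$ are locally bounded above on $\bar D\times I$. Then for $0\le\psi\in C^2(\bar D)$,
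\[
\frac{d^2}{dz^2}\int_D\psi\,(h_1-h_2)_+\ \ge\ -\int_D(u_1-u_2)_+\,\Delta\psi
\]
as distributions. In particular $\int_D(h_1-h_2)_+$ is convex.
\end{lemma}
\begin{proof}
Let $v=u_1-u_2$. Kato's inequality in the variable $z$ gives
\[
\p_z^2(e^{u_1}-e^{u_2})_+\ge-1_{\{v>0\}}\Delta v .
\]
Suppose that $\psi$ vanishes near $N$. Let $j$ be smooth, convex and zero on $(-\infty,0]$. Two integrations by parts give $\int\psi j'(v)\Delta v\le\int j(v)\Delta\psi$, with no boundary terms because $v\le0$ on $\p D$. Letting $j(v)\to v_+$ proves the inequality.

For general $\psi$, multiply by cut-offs of the form $\eta(L^{-1}\log|w|)$ at the points of $N$. Their gradients and Laplacians tend to $0$ in $L^1$ as $L\to\infty$, and $v_+$ is bounded.
\end{proof}

For a disc $D$ let $h^D$ be the pull-back of $h$ by the reflection in $\p D$, and set
\[
F_D(z)=\int_D(h-h^D)_+=\int_{\Sigma\setminus D}(h^D-h)_+ .
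\]
If $\bar D$ contains no cone point then $F_D$ is convex. We call such a disc \emph{good} if $F_D$ is bounded. It is equivalent to ask that $F_D$ be bounded along some sequence $z\to\infty$, or that it be non-increasing. So good discs satisfy
\begin{equation}\label{good}
F_D\le A(z_0).
\end{equation}
By Fatou's lemma, \eqref{good} passes to limits of discs.

The \emph{density} of a set $\mathcal Z\subset[z_0,\infty)$ will mean $\limsup_{T\to\infty}\frac1{\log T}\int_{\mathcal Z\cap[z_0,T]}dz/z$.

\begin{lemma}\label{cold}
Let $D=\{|w|<\lambda\}$, with no cone point in $\bar D$. If the set
\[
\mathcal Z=\{z:\lambda^2\max\nolimits_{\bar D}e^{u}\le\epsilon z^2\}
\]
has density greater than $\sqrt{2\epsilon}$, then $D$ is good.
\end{lemma}
\begin{proof}
Let $\psi=2-|w|^2/\lambda^2$ and $f=\int_D\psi(h-h^D)_+$. Then $F_D\le f\le2F_D\le Cz^2$. Since $(e^u-e^{u^D})_+\le e^u(u-u^D)_+$, Lemma \ref{kato} gives
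\[
f''\ge Q\,1_{\mathcal Z}\,f/z^2,\qquad Q=2/\epsilon .
\]
If $D$ is not good, then $k=zf'/f$ is positive for large $z$. With $t=\log z$ we have $dk/dt\ge Q1_{\mathcal Z}-k^2$, the singular part of the derivative being non-negative. Using $Q+k^2\ge2\sqrt Q\,k$ we get
\[
\frac{d}{dt}\arctan\frac{k}{\sqrt Q}\ \ge\ \sqrt Q\,\frac{Q1_{\mathcal Z}-k^2}{Q+k^2}\ \ge\ \sqrt Q\,1_{\mathcal Z}-k .
\]
Now $\int k\,dt=\log f+\mathrm{const}\le2t+C$. Integrating shows that the density of $\mathcal Z$ is at most $2/\sqrt Q=\sqrt{2\epsilon}$.
\end{proof}

\section{Concentration of area}
The constant $2\pi$ in the following estimate is what limits the number of bad points to two.

\begin{prop}\label{conc}
Let $D$ be a disc whose closure has no cone point, let $g_D$ be its complete metric of curvature $-1$, and let $0<a<2\pi$. There are $\delta=\delta(a)>0$ and $C$ such that, for all large $Z$,
\[
\int_Dh_Z\le aZ^2\quad\Longrightarrow\quad h_z\le CZ^2g_D\ \text{ on } D\ \text{ for } z_0\le z\le\delta Z .
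\]
\end{prop}
\begin{proof}
Rescale so that $Z$ becomes $1$. The solution is then defined for $z_0/Z\le z\le1$, and its area is at most a constant $A_0$ independent of $Z$. Write $h=fg_D$. Then $f\to0$ at $\p D$, and \eqref{toda} becomes
\[
f_{zz}+\Delta_{g_D}\log f+2=0 .
\]
All integrals and gradients below refer to $g_D$. For $\tau>0$ define
\[
M(\tau,z)=\int_D(f-\tau)_+=\sup_{U\subset D}\int_U(f-\tau).
\]
Locally in $(\tau,z)$ one may restrict to sets $U$ in a fixed compact subset of $D$. So $M$ is locally semiconvex.

\smallskip\noindent\emph{A Monge--Amp\`ere inequality.} By Sard's theorem, the set of $(\tau,z)$ for which $\tau$ is a regular value of $f(\cdot,z)$ is open and of full measure. On it $M$ is smooth, and $-M_\tau$ is the area $\sigma$ of $\{f>\tau\}$. Integrating over the curve $\{f=\tau\}$, we have
\[
M_{\tau\tau}=\oint\frac1{|\nabla f|},\qquad M_{\tau z}=-\oint\frac{f_z}{|\nabla f|},\qquad
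M_{zz}+2\sigma=\frac1\tau\oint|\nabla f|+\oint\frac{f_z^2}{|\nabla f|}.
\]
The last identity uses the equation and the divergence theorem. Put
\[
\mathcal N(M)=\begin{pmatrix}M_{\tau\tau}&M_{\tau z}\\M_{\tau z}&M_{zz}-2M_\tau\end{pmatrix}.
\]
Let $L$ be the length of the curve. The Cauchy--Schwarz inequality, used twice, and the isoperimetric inequality $L^2\ge4\pi\sigma$ give
\begin{equation}\label{MA}
\mathcal N(M)\ge0,\qquad\det\mathcal N(M)\ge L^2/\tau\ge4\pi|M_\tau|/\tau .
\end{equation}

\smallskip\noindent\emph{A barrier.} Choose $a'\in(a,2\pi)$, then $\delta\in(0,\frac12)$ with $a'(1-2\delta)^2=a$, and $\alpha>0$ with $a'(1+\alpha)<2\pi$. Choose $B>2\delta$ with $a'(B-2\delta)^2\ge A_0$. For $\tau\ge\tau_0$ let
\[
\eta(\tau)=2\delta-B(\tau_0/\tau)^\alpha,\qquad\Psi(\tau,z)=a'\,(z-\eta(\tau))_+^2 .
\]
Where $d=z-\eta$ is positive, a computation gives
\begin{equation}\label{barrier}
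\frac{\tau\det\mathcal N(\Psi)}{|\Psi_\tau|}=2a'(1+\alpha)+4a'\tau(\eta'^2-d\eta'')\le2a'(1+\alpha)+\frac C\tau .
\end{equation}
Here $C$ does not depend on $\tau_0$, because $\eta'\le\alpha B/\tau$, $-\eta''=(1+\alpha)\eta'/\tau$ and $d\le1+B$. Fix $\tau_0$ so that the right side of \eqref{barrier} is less than $4\pi$.

We claim that $M\le\Psi$ on $[\tau_0,\infty)\times[z_0/Z,1]$. This holds for $\tau=\tau_0$ by the choice of $B$, and for $z=1$ by the hypothesis. Also $M$ vanishes for large $\tau$. It vanishes for $z=z_0/Z$ once $Z$ is large, since there $f=O(Z^{-2})$.

So if the claim fails, $M-\Psi$ has a positive interior maximum. At that point $M>0$, so $M$ increases at a positive rate as $\tau$ decreases. This forces $\Psi_\tau<0$, that is $d>0$. By Jensen's lemma \cite[Lemma A.3]{cil}, there are points of our full measure set which converge to the maximum point, and along which $\nabla M-\nabla\Psi\to0$ and $\nabla^2M\le\nabla^2\Psi+o(1)$. Then \eqref{MA} gives $\tau\det\mathcal N(\Psi)\ge4\pi|\Psi_\tau|$, contradicting \eqref{barrier}.

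Take $\tau$ with $\eta(\tau)=\delta$. The claim gives $M(\tau,z)=0$, that is $f\le\tau$, for $z\le\delta$.
\end{proof}

\begin{prop}\label{S}
There is a set $S\subset\Sigma$ of at most two points, containing the cone points, with the following property. Each $x\notin S$ has a neighbourhood in which every disc is good, and in which $|\nabla_wu|\le C$ for all $z\ge z_0$.
\end{prop}
\begin{proof}
Let $\nu$ be a weak limit, along some sequence $T\to\infty$, of the measures
\[
\frac1{\log T}\int_{z_0}^T\frac{h_z}{z^2}\,\frac{dz}z
\]
on $\Sigma$. By \eqref{area} it has mass $2\pi\chi$. Let $S$ consist of the cone points and the points with $\nu(\{x\})\ge2\pi$. If there is no cone point, then $\chi=2$. If there is one, then $\chi<2$. If there are two, then $\chi<1$, because the orders are not $(2,2)$. In each case $S$ has at most two points.

Let $x\notin S$. Choose a disc $D\ni x$, with no cone point in its closure, and $a$ with $\nu(\bar D)<a<2\pi$. By Chebyshev's inequality the set of $Z$ with $\int_Dh_Z\le aZ^2$ has positive density. By Proposition \ref{conc}, so does the set of $z$ for which $e^u\le Cz^2$ on a fixed smaller disc about $x$. Lemma \ref{cold} now shows that all sufficiently small discs near $x$ are good.

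For the gradient bound, let $B$ be the disc with centre $w_0$ near $x$ and radius $\lambda$. For $|e|=1$ put $U(\varrho)=u(w_0+\varrho e)+2\log\varrho$. The inequality $h\le h^B$ on $B$ says that
\begin{equation}\label{kelvin}
U(\varrho)\le U(\lambda^2/\varrho)\qquad\text{for }\varrho\le\lambda .
\end{equation}
At $z=z_0$, the function $U$ is increasing on some interval $(0,\varrho_1]$, uniformly in $w_0$ and $e$. For $\varrho\ge\varrho_1$ we have $U\ge-C-2\log\varrho$, since $h_{z_0}$ is bounded below by a round metric. These two facts give \eqref{kelvin} at $z=z_0$ for a small fixed $\lambda$.

As $F_B$ is non-increasing, \eqref{kelvin} then holds for all $z\ge z_0$. Thus $U'(\lambda)\ge0$, that is $\p_eu(w_0+\lambda e)\ge-2/\lambda$. Varying $w_0$ and $e$ gives $|\nabla_wu|\le2/\lambda$ near $x$.
\end{proof}

\section{The axis of a Toda solution}
Let $G$ be the group of conformal and anticonformal maps $\gamma$ of $\Sigma$ for which $\int_\Sigma|h-\gamma^*h|$ is bounded. This section proves the following alternative.

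\begin{prop}\label{alt}
At least one of the following holds.
\begin{itemize}
\item[(a)] There are two points $p,q$, which include the cone points, such that every disc whose closure avoids them is good.
\item[(b)] There are no cone points, and $G$ is compact and infinite.
\end{itemize}
\end{prop}
Fix a non-zero bump function $\psi\ge0$ supported in a small disc away from $S$, and let $b(z)=\int\psi h_z$. Then $b\le Cz^2$. By Proposition \ref{S}, $b''=\int\nabla\psi\cdot\nabla u$ is bounded. By the same proposition, on each compact subset of $\Sigma\setminus S$,
\begin{equation}\label{harnack}
C^{-1}b(z)\,g_{S^2}\le h_z\le C\,b(z)\,g_{S^2}.
\end{equation}
If $b=o(z^2)$, then Lemma \ref{cold} applies to every disc whose closure avoids $S$, and (a) holds.

From now on we suppose that $b(R_k)/R_k^2$ is bounded below for some $R_k\to\infty$. Let $h_k(t)=R_k^{-2}h_{R_kt}$. After passing to a subsequence, $R_k^{-2}b(R_kt)$ converges locally uniformly to a continuous function $b_\infty\le Ct^2$. Let $I$ be the component of $\{b_\infty>0\}$ containing $1$.

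Equation \eqref{toda} has divergence form, and it is uniformly elliptic where $u$ is bounded. By \eqref{harnack} and the De Giorgi--Nash and Schauder estimates, a subsequence of $h_k$ converges smoothly on compact subsets of $(\Sigma\setminus S)\times I$ to a solution $h_\infty$.

\subsection{Moving the circle}
\begin{lemma}\label{open}
Let $S'\subset S$ contain the cone points, and suppose that $h_k\to h_\infty$ smoothly on compact subsets of $(\Sigma\setminus S')\times I$. Let $D$ be a good disc with $\bar D\cap S'=\emptyset$. Then either $h_\infty=h_\infty^D$, or all discs near $D$ are good.
\end{lemma}
\begin{proof}
Rescaling \eqref{good} gives
\begin{equation}\label{small}
\int_{\Sigma\setminus D}(h_k^D-h_k)_+\le CR_k^{-2}.
\end{equation}
So $v=u_\infty-u^D_\infty$ is non-negative outside $D\cup S'$. It solves $\p_t^2(\mathsf cv)+\Delta v=0$ with $\mathsf c$ smooth and positive. Suppose that $v\not\equiv0$. By the strong maximum principle and Hopf's lemma, $v>0$ outside $\bar D\cup S'$, and $v$ has non-zero normal derivative on $\p D$.

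Let $x\in S'$, let $w$ be a coordinate centred at $x$, and let $B=\{|w|<\varrho\}$. Fix $I'=[1-\delta,1+\delta]\subset I$. The metric $h_\infty^D$ is smooth on $\bar B\times I'$. Put
\[
\phi=|w|^2+\kappa\big(\delta^2-2(t-1)^2\big).
\]
Choose $\kappa>0$ small and then $\varrho^2<\kappa\delta^2$. Then $\phi>0$ at $t=1$ and $\phi<0$ at $t=1\pm\delta$, while
\[
\p_t^2(e^{u_\infty^D}\phi)+\Delta\phi=4+O(\kappa)>0 .
\]
So for small $\epsilon>0$ the family $\tilde h=e^{\epsilon\phi}h^D_\infty$ is a subsolution, and $\tilde h<h_\infty$ on $\p B\times I'$.

For large $k$, Lemma \ref{kato} shows that $\int_B(\tilde h-h_k)_+$ is convex on $I'$. At the end points we have $\tilde h\le h_k^D$, so the integral is at most $CR_k^{-2}$ by \eqref{small}. The same bound therefore holds at $t=1$.

Now let $D'$ be near $D$, let $k$ be large and let $t=1$. On each of the discs $B$ we have $h_k^{D'}\le\tilde h$. On the rest of $\Sigma\setminus D'$ we have $h_k^{D'}\le h_k$, by smooth convergence and the properties of $v$. Hence $F_{D'}(R_k)\le C$, and $D'$ is good.
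\end{proof}
The discs whose closures avoid $S$ form a connected space. The good ones form a closed subset, which is non-empty by Proposition \ref{S}. By Lemma \ref{open} with $S'=S$, either (a) holds, or $h_\infty=h_\infty^D$ for some $D$ with $\bar D\cap S=\emptyset$.

\subsection{The case of a symmetric limit}
Suppose that $h_\infty=h_\infty^D$. We prove (b).

By reflection, $h_\infty$ extends to a smooth solution on $\Sigma\times I$ without cone points, and it is comparable to $b_\infty g_{S^2}$ on all of $\Sigma$. Its area $A_\infty$ satisfies $A_\infty''=8\pi$ and tends to $0$ at each finite end point of $I$. A positive convex function cannot tend to $0$ at both ends, so $I$ is unbounded and $A_\infty=4\pi t^2+O(t)$. But $A_\infty\le2\pi\chi t^2$ by Fatou's lemma. Hence $\chi=2$, and $h$ has no cone points.

Next we show that the convergence is smooth across $S$. Let $B=\{|w|<\varrho\}$ be a small disc about a point of $S$. For large $t$,
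\[
\limsup_k\int_Bh_k(t)\le4\pi t^2-\int_{\Sigma\setminus B}h_\infty(t)=\int_Bh_\infty(t)+O(t)<\pi t^2 .
\]
By Proposition \ref{conc}, the $h_k$ are uniformly bounded near the centre of $B$ on every compact subinterval of $I$. For a lower bound, let $[t_1,t_2]\subset I$ and consider the solution
\[
(t-t_1)(t_2-t)\,\frac{4\epsilon^2|dw|^2}{(1-\epsilon^2|w|^2)^2}.
\]
For small $\epsilon$ and all large $k$ it lies below $h_k$ on $\p B$. It vanishes at $t_1$ and $t_2$, so by Lemma \ref{kato} it lies below $h_k$ on $B$. Thus $h_k\to h_\infty$ smoothly on compact subsets of $\Sigma\times I$, and Lemma \ref{open} applies with $S'=\emptyset$.

Take distinct points $x,x'\notin S$ and a coordinate with $w(x)=0$ and $w(x')=\infty$. The disc $\{|w|<\varrho\}$ is good for small $\varrho$. It is not good for large $\varrho$, because by \eqref{small} a good disc contains at most half the area of $h_\infty(1)$. Let $\varrho_*$ be the end of the initial interval of good radii. The disc of radius $\varrho_*$ is good, and by Lemma \ref{open} $h_\infty$ is symmetric about its boundary. So $\varrho_*$ is the unique radius which bisects the area of $h_\infty(1)$.

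Starting from $x'$ we reach the same circle. Both of its sides are therefore good, and the reflection in it belongs to $G$. This reflection exchanges $x$ and $x'$, so $G$ is infinite.

By Lemma \ref{kato}, $\int|h-\gamma^*h|$ is convex in $z$. So $\gamma\in G$ if and only if this integral is at most $2A(z_0)$ for all $z$, and $G$ is closed. Finally $G$ preserves the metric $h_\infty(1)$, so it is compact. This proves Proposition \ref{alt}.\qed

\begin{proof}[Proof of Theorem \ref{liouville}]
In case (a), both sides of any circle through $p$ and $q$ are limits of good discs, so they satisfy \eqref{good}. Each rotation about $p$ and $q$ is a product of two reflections in such circles. In case (b), the infinite compact Lie group $G$ contains a circle, and $\int|h-\gamma^*h|\le2A(z_0)$ on $G$.
\end{proof}

\begin{cor}\label{sym}
The Toda solution of an admissible $S^1$-surface is invariant under the rotations about two points $p,q$ with $E\subset\{p,q\}$.
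\end{cor}
\begin{proof}
Apply Proposition \ref{alt} with $z_0$ above all critical values. The cone points are exactly the points of $E$.

In case (a), let $\bar D$ avoid $p$ and $q$. By the bounds on $u$ following \eqref{local}, Lemma \ref{kato} applies on $(0,\infty)$. Here $N$ consists of $E$, the points under saddles, and their reflections. So $F_D$ is convex on $(0,\infty)$, is bounded, and tends to $0$ as $z\to0$. It therefore vanishes, and $h\le h^D$ on $D$. Passing to limits, $h$ is symmetric about every circle through $p$ and $q$.

In case (b), $E$ is empty. The same argument applied to $\int_\Sigma|h-\gamma^*h|$ shows that $G$ preserves $h$.
\end{proof}

\section{The map $H+ir$}
We now prove Theorem \ref{main}(1). Write $w=e^{s+i\varphi}$ and $h=Y(ds^2+d\varphi^2)$, and let $r=\sqrt Y$. By Corollary \ref{sym}, $Y$ is a smooth function on $\Omega=\{(s,z):z>0\}$, even at the levels of saddles which are not over $p$ or $q$. It solves $Y_{zz}+(\log Y)_{ss}=0$. So we can define $H$ by
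\begin{equation}\label{H}
dH=\tfrac12\big(Y_z\,ds-(\log Y)_s\,dz\big).
\end{equation}
The map $\Phi=H+ir:\Omega\to\bbH$ is holomorphic for the conformal structure $dz^2+Yds^2$. A function $f=F\circ\Phi$ satisfies
\begin{equation}\label{transfer}
f_{zz}+(f_s/Y)_s=|\nabla r|^2\,(\cL F)\circ\Phi .
\end{equation}
In particular $z$ solves $\cL z=0$ wherever $\Phi$ is a local coordinate.

Let $\bar\Omega=[-\infty,\infty]\times[0,\infty)$. If the minimum of $z$ is isolated, we collapse the side $z=0$ to a point.

\begin{lemma}\label{bdry}
The map $\Phi$ extends continuously to $\bar\Omega$ and sends $\p\Omega$ homeomorphically onto $\bbR$. On $\p\Omega$ we have $z=\ell(H)$ with $\ell$ piecewise linear. Its slopes are, in order, $-m(p,z)$, then $0$, then $m(q,z)$. The flat part has length $1/2\pi$ times the area of $z^{-1}(0)$.
\end{lemma}
\begin{proof}
That $r$ tends to $0$ at $\p\Omega$ follows from \eqref{local} and the orbifold smoothness of $h$. At an isolated minimum we choose the linearising coordinates so that $p$ and $q$ correspond to the axes. This is possible because $E\subset\{p,q\}$: when a weight is $1$ we may use the substitution $\zeta_2\mapsto\zeta_2+\mathrm{const}\cdot\zeta_1^b$, or its mirror image.

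By \eqref{lap}, $2H_s=WY\Delta_gz$. So for bounded $z$, the oscillation of $H$ over a cap $\{\pm s>L\}$ is at most a constant times the reduced area of the cap. The reduced areas of a cap and of its complement are lower semicontinuous in $z$ and have continuous sum. Hence both are continuous. By Dini's theorem the reduced area of the cap tends to $0$ as $L\to\infty$, uniformly for bounded $z$. Therefore $H$ extends continuously to $s=\pm\infty$.

Away from critical values, $(\log Y)_s\to\mp2/m$ as $s\to\pm\infty$. So $H_z=\pm1/m$ on the two sides. If the minimum is a point, the total reduced area tends to $0$ with $z$, and $H$ has a limit there. If it is a curve, then $\Delta_gz=2$ on it, and $2\pi\big(H(s,z)-H(-\infty,z)\big)$ converges to the area of the corresponding cap in that curve.
\end{proof}

\begin{prop}\label{bij}
The map $\Phi:\bar\Omega\to\bar\bbH$ is a homeomorphism.
\end{prop}
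\begin{proof}
\emph{Injectivity.} We use a counting function, as in Littlewood's subordination inequality. For $Z>0$ and $\xi\in\bbH$ let
\[
T_Z(\xi)=\sum_{\Phi(x)=\xi}(Z-z(x))_+ ,
\]
counting preimages with multiplicity. Since $\{z\le Z\}$ is compact in $\bar\Omega$ and $r=0$ on $\p\Omega$, the sum is finite. The function $T_Z$ is continuous and has bounded support. It satisfies $\cL T_Z\ge0$ away from the discrete set of branch values, and hence everywhere.

Let $Z'>Z$. The boundary of $\{z\le Z'\}$ is mapped to a real interval, traversed once, followed by an arc in $\bbH$. By the argument principle, a point of $\bbH$ close to an interior point of that interval has exactly one preimage in $\{z<Z'\}$. Hence points close enough to the real axis have at most one preimage in $\{z\le Z\}$, and $T_Z\le Z$ there.

By the maximum principle, $T_Z\le Z$ everywhere. Dividing by $Z$ and letting $Z\to\infty$, we see that no point has two preimages.

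\smallskip\noindent\emph{Surjectivity.} Regard $z$ as a function on $U=\Phi(\Omega)$, and set $z=+\infty$ on $\bbH\setminus U$. Then $\min(z,Z)=Z-T_Z$ is a supersolution for every $Z$. So $z$ is $\cL$-superharmonic on $\bbH$, and $\bbH\setminus U$ is polar. But $U$ is simply connected, so $\bbH\setminus U$ is either empty or contains a non-degenerate continuum. A continuum is not polar for a smooth elliptic operator in the plane. Hence $U=\bbH$.

The argument principle step also shows that $z$ is bounded near each point of the real axis. So $\Phi^{-1}$ is continuous up to the boundary.
\end{proof}
The next lemma goes back to Wright; see \cite{s,w1}. Let $\rho=\sqrt{H^2+r^2}$.

\begin{lemma}\label{wright}
Let $F$ be continuous on $\bar\bbH$ and zero on $\{r=0\}$. If $\cL F=0$ and $F\ge-C(1+\rho)$, then $F=cr^2$ with $c\ge0$.
\end{lemma}
\begin{proof}
Regard $r$ as the distance to a line in $\bbR^5$. Then $F/r^2$ is harmonic off the line. It is $o(r^{-2})$ near the line, so it extends harmonically across it. The mean of $(1+\rho)/r^2$ over a ball of large radius $R$ is $O(1/R)$. By the mean value property $F/r^2\ge0$, so it is constant.
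\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Lemma \ref{wright}, applied to $z-\hat\ell$, gives $z=\hat\ell+cr^2$. Inverting the Jacobian of $\Phi$ and using \eqref{H} gives $s_H=z_r/r$ and $s_r=-z_H/r$.
\end{proof}
The extreme slopes of $\ell$ are non-zero and of opposite signs, so $\hat\ell\ge C^{-1}\rho-C$. Therefore
\begin{equation}\label{Ybound}
Y\le C(1+z)^2 .
\end{equation}

\section{Uniqueness of the metrics}
\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $W$ and $W'$ come from two metrics with the same data, and let $V=W-W'$.

We first control $V$ near the fixed set. There $W/W'\to1$, by \eqref{lap} when $a+b\neq0$ and by \eqref{pole} when $a+b=0$. This has three consequences.
\begin{enumerate}
\item[(i)] At a saddle not over $p$ or $q$, $V$ is $o(1/\mathrm{dist})$ and solves \eqref{mono}, whose coefficients are smooth there. So the singularity is removable.
\item[(ii)] $\int_\Sigma|V|h_z$ tends to $0$ as $z\to0$. It is also $O(1+z)$, being at most twice the reduced area.
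\item[(iii)] For $0<z_1<z_2$ we have $\int_{z_1}^{z_2}|V|\,dz=o(|s|)$ as $|s|\to\infty$.
\end{enumerate}
To see (iii), note that $|V|\le\epsilon W+C_\epsilon$ on this range of $z$. The integral $\int W\,dz$ is the time taken by the gradient flow of $z$. Near a saddle that flow is $(e^{at}\zeta_1,e^{bt}\zeta_2)$, so the time is $O(|\log|w||)=O(|s|)$.

Let $V_k(s,z)$ be the coefficient of $\cos k\varphi$ or $\sin k\varphi$ in $V$, with $k\ge1$. By \eqref{mono} and Kato's inequality,
\[
(Y|V_k|)_{zz}+|V_k|_{ss}\ge k^2|V_k| .
\]
Test this against a bump function of $z$ times a cut-off in $s/L$. By (iii), the contribution of the second term tends to $0$ as $L\to\infty$. So $f(z)=\int Y|V_k|\,ds$ satisfies
\[
f''\ge\int|V_k|\,ds\ge\frac{f}{C(1+z)^2},
\]
where we used \eqref{Ybound}. By (ii), $f(0^+)=0$. If $f\not\equiv0$, convexity gives $f\ge\epsilon z$ for large $z$. Then $f''\ge\epsilon'/z$, so $f/z\to\infty$, which contradicts (ii). Hence $V$ does not depend on $\varphi$.

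Now let $x=\int_{-\infty}^sYV\,ds$. By \eqref{mono}, $x_{zz}+V_s$ is independent of $s$. Testing against a bump function of $z$, letting $s\to-\infty$ and using (iii), we see that it is zero. By \eqref{transfer}, $\cL x=0$.

The function $x$ is continuous on $\bar\Omega$, because small caps have uniformly small reduced area. It vanishes on $\p\Omega$, by (ii) and because the two reduced areas agree. Moreover
\[
|x|\le C(1+z)\le C'(1+\rho+cr^2).
\]
Lemma \ref{wright}, applied to $x+C'cr^2$, gives $x=c'r^2$, and $c'=0$ if $c=0$. Thus $V=x_s/Y=2c'\p_s\log r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
A rotation $\gamma$ about $p$ and $q$ preserves $h$ and the positions of the fixed points. By part (2), $W-\gamma^*W$ is independent of $\varphi$. Its mean in $\varphi$ is zero, so $W$ is rotation invariant.

Let $X^\circ$ be the part of $\{z>0\}$ lying over $\Sigma\setminus\{p,q\}$. By \eqref{mono} there is a function $x(s,z)$ with $x_s=WY$ and $x_{zz}=-W_s$. Then $d\theta=d(x_z)\wedge d\varphi$. After adding a multiple of $z$ to $x$, the flat connection $\theta-x_z\,d\varphi$ has trivial holonomy, so it is $d\vartheta$ for a fibre angle $\vartheta$. Thus
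\[
\omega=dz\wedge d\vartheta+dx\wedge d\varphi ,
\]
and translations of $(\varphi,\vartheta)$ give a holomorphic isometric torus action on $X^\circ$ with moment map $\mu=(x,z)$.

The complement of $X^\circ$ has real codimension two, and the torus preserves the proper function $z$. So the action extends to $X$ by isometries, which are smooth by the Myers--Steenrod theorem. Hence $X$ is toric, with some unbounded polygon $P$ having finitely many edges. The Gram determinant of the Killing fields is $W^{-1}\cdot WY=r^2$.

By \eqref{transfer}, $\cL\mu=0$. Along a non-horizontal edge, $|dz/dH|=m$ by Lemma \ref{bdry}, and $m$ is also the absolute value of the $z$-component of the primitive edge vector. Along a horizontal edge, $dx/dH=1$. So $\mu=\mu_P$ on $\{r=0\}$.

On $P$ we have $|x|\le C(1+z)$. As in the proof of part (2), Lemma \ref{wright} now gives $\mu=\hat\mu_P+r^2v$. Finally $v=\lim_{r\to\infty}\mu/r^2$ lies in the recession cone of $P$, so $g=g_{P,v}$.
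\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
Changing the sign of the generator if necessary, $X$ is an $S^1$-surface. Genericity excludes a horizontal edge, because the edges adjacent to one would have trivial stabiliser. So the minimum of $z$ is a vertex, and it divides $\p P$ into two chains of edges.

The preimages of the edges are the closures of the sets of points with non-trivial finite stabiliser. Whatever $J$ is, they are invariant under the gradient flow of $z$. So each chain lies over a single point of $\Sigma$. The action is therefore admissible, and all saddles lie over these two points. By Theorem \ref{main}(3), $g=g_{P',v}$ for some polygon $P'$.

The polygons $P$ and $P'$ have their vertices at the same heights $z$. Up to a reflection, their primitive edge vectors $(k_i,n_i)$ have the same second components $n_i\ne0$, because these are the signed orders of the stabilisers. The Delzant conditions $k_in_{i+1}-n_ik_{i+1}=1$ then determine the $k_i$ up to an integral shear. So $P'$ and $P$ are isomorphic.
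\end{proof}

\begin{proof}[Proof of Theorem \ref{r4}]
Since $\bbR^4$ has one end, we may assume that $z$ is bounded below. All indices of $z$ are even and $\bbR^4$ is contractible, so there is exactly one fixed point. Its weights are positive and coprime, so the action is admissible. Theorem \ref{main}(3) gives $g=g_{P,v}$ with $P$ a quadrant. This metric is flat if $v=0$, and generalised Taub-NUT otherwise.
\end{proof}

\end{document}
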